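\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Leb}{\mathcal L^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ws}{\overset{*}{\rightharpoonup}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
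\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Lower semicontinuity without recession or rank hypotheses]{Lower semicontinuity of linear-growth functionals under PDE constraints without recession or rank hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lower semicontinuity theorem of Arroyo-Rabasa, De Philippis and Rindler for linear-growth functionals on PDE-constrained measures has two structural hypotheses: the integrand has a strong recession function, and the operator has constant rank. We remove each in turn. For constant-rank operators of any order we prove lower semicontinuity and relaxation with no condition on the recession function. If the strong recession function exists and the wave cone spans, we need no rank condition: Jensen's inequality along smooth exact solutions of the principal part implies lower semicontinuity along all approximate solutions, even for continuous coefficients and errors that vanish only in $W^{-k,1}$. In particular, M\"uller's theorem on separately convex integrands extends to concentrating sequences of measures.
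\end{abstract}

\maketitle

\section{Introduction}

Weak* lower semicontinuity of quasiconvex functionals with linear growth is classical for gradients \cite{AD,FM93}. For general linear PDE constraints the reference result is due to Arroyo-Rabasa, De Philippis and Rindler \cite[Theorem~1.2]{ADR}. It requires a strong recession function and an operator of constant rank. In this paper we remove these two hypotheses, one at a time.

Let $\Omega\subset\R^d$ be open and bounded. For $\mu\in\M(\Omega;\R^N)$ with Lebesgue decomposition $\mu=\mu^a\Leb+\mu^s$ we consider
\[
\F^\#[\mu]:=\int_\Omega f(x,\mu^a)\dd x+\int_\Omega f^\#\Big(x,\frac{\mathrm d\mu^s}{\mathrm d|\mu^s|}\Big)\dd|\mu^s|,
\qquad f^\#(x,z):=\limsup_{t\to\infty}\frac{f(x,tz)}t .
\]
We call $f\colon\Omega\times\R^N\to[0,\infty)$ \emph{admissible} if $f(x,z)\le C(1+|z|)$, every $f(x,\cdot)$ is Lipschitz, and
\begin{equation}\label{eq:mod}
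\lim_{x\to x_0}\ \sup_{z\in\R^N}\frac{|f(x,z)-f(x_0,z)|}{1+|z|}=0\qquad\text{for all }x_0\in\Omega .
\end{equation}
When the upper limit defining $f^\#$ is a limit, it is called the \emph{strong recession function} and denoted by $f^\infty$. The constraint is given by an operator of order $k\ge1$,
\[
\A\mu:=\sum_{|\alpha|\le k}\partial^\alpha(A_\alpha\mu),\qquad A_\alpha\in C(\overline\Omega;\R^{N'\times N}).
\]
Its principal part at $x$ is $\A^k_x:=\sum_{|\alpha|=k}A_\alpha(x)\partial^\alpha$, written $\A^k$ if the coefficients are constant. For $1\le q<\infty$, $W^{-k,q}$ is the space of distributions $\sum_{|\alpha|\le k}\partial^\alpha g_\alpha$ with $g_\alpha\in L^q$, with the quotient norm. We set $Q:=(-1/2,1/2)^d$.

\begin{definition}
Let $\B=\sum_{|\alpha|=k}B_\alpha\partial^\alpha$ have constant coefficients and symbol $\mathbb B(\xi):=\sum\xi^\alpha B_\alpha$. Its \emph{wave cone} is $\Lambda_\B:=\bigcup_{|\xi|=1}\ker\mathbb B(\xi)$. It has \emph{constant rank} if the rank of $\mathbb B(\xi)$ is the same for all $\xi\ne0$. A continuous $h\colon\R^N\to\R$ is \emph{$\B$-quasiconvex} \cite{FM99} if $h(z)\le\int_Qh(z+w)\dd y$ for all $z$ and all smooth $Q$-periodic $w$ with $\B w=0$ and $\int_Qw=0$.
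\end{definition}

Our first result dispenses with the strong recession function.

\begin{theorem}[lower semicontinuity without recession function]\label{thm:A}
Let $\A$ have constant coefficients and let $\A^k$ have constant rank. Let $f$ be admissible, with $f(x,\cdot)$ $\A^k$-quasiconvex for all $x\in\Omega$. Then
\begin{equation}\label{eq:lsc}
\F^\#[\mu]\le\liminf_{j\to\infty}\F^\#[\mu_j]
\end{equation}
whenever $\mu_j\ws\mu$ in $\M(\Omega;\R^N)$ and $(\A\mu_j)$ converges strongly in $W^{-k,q}(\Omega)$ for some $q>1$. In particular, $\F^\#$ is sequentially weakly* lower semicontinuous on $\M(\Omega;\R^N)\cap\ker\A$.
\end{theorem}

\begin{remark}[earlier results]
Theorem~\ref{thm:A} contains both cases of \cite[Theorem~1.2]{ADR}. Indeed, \eqref{eq:mod} is assumed in the second case there, and in the first it follows by compactness from the continuity of $f$ and the existence of $f^\infty$ as a joint limit. Our theorem also supplies the singular term missing from the partial result \cite[Theorem~1.6]{ADR}, and so resolves the difficulty described in \cite[Remark~1.11]{ADR}.

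Results without $f^\infty$ were known for gradients \cite{AD,FM93}, for first-order operators \cite{BCMS}, and for symmetric gradients \cite{CFV,KoR}. They rely on a description of the blow-ups at singular points that is not available in general. The characterizations of $\A$-free Young measures in \cite{AR,KrR} contain Jensen inequalities with $f^\#$. These do not give \eqref{eq:lsc}, since integrating $f^\#$ against the Young measure bounds the limit energy from above and not from below.
\end{remark}

Without constant rank, $Q$-periodic test fields are too few. For the scalar operator $\partial_1^2-2\partial_2^2$ in the plane they all vanish, although lower semicontinuity forces convexity. We therefore test with exact solutions that satisfy no boundary condition.

\begin{definition}\label{def:seq}
A Lipschitz function $h\colon\R^N\to\R$ is \emph{sequentially $\B$-quasiconvex} if
\[
h(z)\int_Q\varphi\dd y\le\liminf_{j\to\infty}\int_Q\varphi\,h(z+w_j)\dd y
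\]
for all $z\in\R^N$, all $0\le\varphi\in C_c(Q)$, and all $w_j\in C^\infty(Q;\R^N)$ with $\B w_j=0$ and $w_j\ws0$ in $\M(Q;\R^N)$.
\end{definition}

\begin{theorem}[lower semicontinuity without rank condition]\label{thm:B}
Let $\A$ have continuous coefficients and let $f$ be admissible. Assume that $f^\infty$ exists and that $\Lambda_{\A^k_x}$ spans $\R^N$ for all $x\in\Omega$. If $f(x,\cdot)$ is sequentially $\A^k_x$-quasiconvex for all $x\in\Omega$, then \eqref{eq:lsc} holds whenever $\mu_j\ws\mu$ in $\M(\Omega;\R^N)$ and $(\A\mu_j)$ converges strongly in $W^{-k,1}(\Omega)$. For constant coefficients, sequential $\A^k$-quasiconvexity is also necessary for this conclusion.
\end{theorem}

\begin{remark}[exact and approximate solutions]
Definition~\ref{def:seq} is itself a lower semicontinuity property, for constant limits and smooth exact solutions. The substance of Theorem~\ref{thm:B} is the passage to approximate solutions, which appear as soon as there are right-hand sides, lower-order terms or variable coefficients. Without constant rank they need not be close to exact solutions.

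For all constant-rank operators, and for a class of other operators, Definition~\ref{def:seq} is equivalent to ordinary quasiconvexity (Lemma~\ref{lem:split}). Thus, for spanning wave cones, Theorem~\ref{thm:B} also extends the constant-rank theory to $q=1$ and to variable coefficients. For superlinear growth, variable coefficients were treated in \cite{Sa}.
\end{remark}

The model constraint of non-constant rank is Tartar's system $\partial_lu^i=0$, $l\ne i$. For sequences bounded in $L^p$, $p>1$, it was treated by M\"uller \cite{Mu} and by Lee, M\"uller and M\"uller \cite{LMM}. We obtain the endpoint case, including concentrations.

\begin{corollary}[separate convexity]\label{cor:sep}
Let $N=d$, let $f$ be admissible, and assume that $f^\infty$ exists and that $f(x,z)$ is convex in each component of $z$ separately. Then \eqref{eq:lsc} holds if $\mu_j\ws\mu$ and $(\partial_l\mu_j^i)_j$ converges in $W^{-1,1}(\Omega)$ for all $l\ne i$.
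\end{corollary}

Theorem~\ref{thm:A} also removes $f^\infty$ from the relaxation formula of \cite[Theorems~1.7 and~1.8]{ADR} for coercive integrands. Let $Q_\A f(x,z)$ be the infimum of $\int_Qf(x,z+w(y))\dd y$ over smooth $Q$-periodic $\A$-free fields $w$ of mean zero.

\begin{theorem}[relaxation]\label{thm:C}
Let $\Leb(\partial\Omega)=0$ and let $\A=\A^k$ have constant coefficients and constant rank. Let $f$ be admissible and Lipschitz in $z$ uniformly in $x$. Assume that, for some $c>0$ and some modulus of continuity $\omega$,
\[
f(x,z)\ge c|z|-C,\qquad |f(x,z)-f(y,z)|\le\omega(|x-y|)(1+|z|).
\]
Then, for every $\mu\in\M(\Omega;\R^N)\cap\ker\A$, the envelope
\[
\overline\G[\mu]:=\inf\Big\{\liminf_{j\to\infty}\int_\Omega f(x,u_j)\dd x\ :\ u_j\in L^1(\Omega;\R^N),\ \A u_j=0,\ u_j\ws\mu\Big\}
\]
is given by
\begin{equation}\label{eq:relax}
\overline\G[\mu]=\int_\Omega Q_\A f(x,\mu^a)\dd x+\int_\Omega(Q_\A f)^\#\Big(x,\frac{\mathrm d\mu^s}{\mathrm d|\mu^s|}\Big)\dd|\mu^s| .
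\end{equation}
The same holds if $\A u_j=0$ is weakened to $\A u_j\to0$ in $W^{-k,q}(\Omega)$, $q>1$.
\end{theorem}

The proof of Theorem~\ref{thm:A} is short. By \cite{DR}, a blow-up at a singular point has the form $P\lambda$ with $P$ in the wave cone and $\lambda\ge0$. We do not describe $\lambda$. Instead we add $P(c-\lambda_\eps)$ to the sequence, where $\lambda_\eps$ is a mollification of $\lambda$ and $c\ge\sup\lambda_\eps$. The result is weakly close to the constant $cP$, so quasiconvexity applies. The cost of the addition is controlled by the known inequality $h(z+P)\le h(z)+h^\#(P)$ \cite{KK,KrR}, and $c$ cancels. This replaces the staircase construction used for gradients in \cite{AD}.

Theorem~\ref{thm:B} needs a multiscale argument, as do the special cases in \cite{Mu,LMM}, which use Haar expansions. We cut the sequence into long blocks of dyadic scales. Within one block it is locally close to an exact solution. A superposition of random translates, estimated by Lindeberg's replacement method, turns Definition~\ref{def:seq} into an inequality whose errors can be summed over all blocks. Concentrations are removed by a Calder\'on--Zygmund decomposition on a random dyadic grid (a device from \cite{NTV}), and the key point is that the averages over the stopping cubes are close to the wave cone. Our proof of this fact ends with the ellipticity argument of \cite{DR}. It is closely related to the Vanishing Mass Conjecture, which Gennaioli and Rindler \cite{GR} proved for first-order operators using the heat flow.

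\begin{remark}[on the hypotheses]
(i) We do not know whether $f^\infty$ and constant rank can be dispensed with simultaneously.

(ii) One cannot simply take $q=1$ in Theorem~\ref{thm:A}, or omit the spanning condition in Theorem~\ref{thm:B}. Let $d\ge2$, $\A(a,b)=\Delta b$ and $f(a,b)=(|a|-|b|)^+$. Then $\A$ has constant rank and $f$ is $\A$-quasiconvex, being convex in $a$. Since $\partial_1\partial_2\Delta^{-1}$ is unbounded on $L^1$, there are rapidly oscillating periodic $b_j$ with $b_j\ws0$, $|b_j|\ws1$ and $\Delta b_j\to0$ in $W^{-2,1}$. The sequence $(|b_j|,b_j)$ violates \eqref{eq:lsc}.

(iii) Some coercivity is needed for \eqref{eq:relax}, even if $f^\infty$ exists. Take $d=1$, $\A(a,b,e)=e'$ and $f=(|a|-\sqrt{1+|b|})^+$. Then $Q_\A f=0$. On the other hand $\overline\G[(\delta_{x_0},0,0)]\ge1$, because $\sqrt{1+|b_j|}$ is equi-integrable when $(b_j)$ is bounded in $L^1$.
\end{remark}

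Section~\ref{sec:prel} collects notation and known results. Section~\ref{sec:jensen} contains the Jensen-type inequalities on which everything rests. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:lsc}, and Theorem~\ref{thm:C} in Section~\ref{sec:relax}. An estimate for random grids is deferred to the appendix. Theorems~\ref{thm:A} and~\ref{thm:C} do not depend on Section~\ref{sec:reg}.

\section{Notation and preliminaries}\label{sec:prel}

We identify $Q$ with a fundamental domain of the torus $\T$, and functions with absolutely continuous measures. We fix an even $\zeta\in C_c^\infty(Q)$ with $\zeta\ge0$ and $\int\zeta=1$, and put $\zeta_\eps:=\eps^{-d}\zeta(\cdot/\eps)$. The letter $\B$ always denotes a homogeneous constant-coefficient operator of order $k$, and $\Div^kg:=\sum_{|\alpha|=k}\partial^\alpha g_\alpha$.

Whenever $q>1$ we may and do assume $q<d/(d-1)$, so that finite measures embed compactly into $W^{-1,q}$. For such $q$, every element of $W^{-k,q}(\Omega)$, and every element of $W^{-k,q}(\T)$ with mean zero, equals $\Div^kg$ with $\|g\|_{L^q}$ controlled by its norm. This follows from Poincar\'e's inequality by duality.

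\subsection{Integrands and measures}
For a Lipschitz function $h\colon\R^N\to\R$ we define the measure
\[
h(\mu):=h(\mu^a)\Leb+h^\#\Big(\frac{\mathrm d\mu^s}{\mathrm d|\mu^s|}\Big)|\mu^s|,
\]
and we define $f(\cdot,\mu)$ in the same way. As $h^\#$ is positively $1$-homogeneous with $\Lip(h^\#)\le\Lip(h)$,
\begin{equation}\label{eq:lip}
|h(\mu)-h(\mu')|\le\Lip(h)\,|\mu-\mu'|\qquad\text{as measures.}
\end{equation}
A sequence converges \emph{area-strictly} if it converges weakly* and the total masses of $\sqrt{1+|\cdot|^2}\,(\mu_j)$ converge to that of $\sqrt{1+|\cdot|^2}\,(\mu)$. If $f$ has linear growth, is uniformly Lipschitz in $z$, and has a modulus of continuity as in Theorem~\ref{thm:C}, then $\F^\#$ is area-strictly upper semicontinuous \cite[Remark~2.6, Corollary~2.10]{ADR}. Mollifications converge area-strictly, so
\begin{equation}\label{eq:usc}
\limsup_{\eps\to0}\int_{\T}h(\mu*\zeta_\eps)\dd x\le h(\mu)(\T)\qquad\text{for all }\mu\in\M(\T;\R^N).
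\end{equation}

\subsection{Rigidity results and projections}

\begin{lemma}[De Philippis--Rindler]\label{lem:DR}
If $\mu\in\M(\Omega;\R^N)$ and $\A\mu\in W^{-k,1}(\Omega)$, then $P(x):=\frac{\mathrm d\mu^s}{\mathrm d|\mu^s|}(x)\in\Lambda_{\A^k_x}$ for $|\mu^s|$-a.e.\ $x$.
\end{lemma}

\begin{proof}
For constant coefficients and $\A\mu=0$ this is \cite[Theorem~1.1]{DR}, which needs no rank condition. In general, write $\A\mu=\sum\partial^\alpha g_\alpha$ with $g_\alpha\in L^1$ and put $\nu_\alpha:=A_\alpha\mu-g_\alpha$. Apply the cited theorem to the measure $(\mu,(\nu_\alpha)_\alpha)$, which solves $\sum\partial^\alpha\nu_\alpha=0$. Its singular polar is a positive multiple of $(P,(A_\alpha P)_\alpha)$. Hence $\sum_{|\alpha|=k}\xi^\alpha A_\alpha(x)P(x)=0$ for some $\xi\ne0$.
\end{proof}

\begin{theorem}[{\cite[Theorem~1.1]{KK}}]\label{thm:KK}
Suppose that $\Lambda_\B$ spans $\R^N$ and that $H\colon\R^N\to\R$ is positively $1$-homogeneous and convex along all directions in $\Lambda_\B$. Then for every $P\in\Lambda_\B$ there is a linear function $\ell\le H$ with $\ell(P)=H(P)$.
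\end{theorem}

\begin{lemma}[projection; {\cite{FM99}, \cite[Lemma~2.13]{ADR}}]\label{lem:proj}
Let $\B$ have constant rank and $q>1$. For every $w\in C^\infty(\T;\R^N)$ there is a smooth $\B$-free field $\mathcal Pw$ on $\T$ of mean zero with $\|w-\int w-\mathcal Pw\|_{L^q}\le C\|\B w\|_{W^{-k,q}(\T)}$.
\end{lemma}

\begin{lemma}[cut-off]\label{lem:cut}
Let $\varphi\in C_c^\infty(Q)$ and let $\nu_j\ws\nu$ locally in $Q$.
\begin{itemize}
\item[(i)] If $\B\nu_j\to0$ in $W^{-k,q}(Q)$, $q>1$, then $\B(\varphi\nu_j)\to\B(\varphi\nu)$ in $W^{-k,q}(\T)$.
\item[(ii)] If $\nu=0$ and $\B\nu_j=\sum_{|\alpha|\le k}\partial^\alpha\tau_{j,\alpha}$ for measures with $|\tau_{j,\alpha}|(\supp\varphi)\to0$, then $\B(\varphi\nu_j)=\Div^kg_j$ on $\T$ for measures with $|g_j|(\T)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Leibniz' rule, $\B(\varphi\nu_j)-\varphi\B\nu_j$ is a sum of derivatives of order less than $k$ of weakly* convergent measures. It therefore converges in $W^{-k,q}(\T)$, which gives (i). In (ii), the same argument shows that $\B(\varphi\nu_j)-\sum_{|\alpha|=k}\partial^\alpha(\varphi\tau_{j,\alpha})$ tends to zero in $W^{-k,q}(\T)$. It has mean zero, so it is $\Div^k$ of a null sequence in $L^q$.
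\end{proof}

\subsection{$\A$-quasiconvexity}
We call $\B$ \emph{split} if there are a decomposition $\R^N=\R^{N_1}\times\dots\times\R^{N_s}$, nonempty sets $I_i\subset\{1,\dots,d\}$, and homogeneous constant-rank operators $\B_i$ in the variables $x_{I_i}$, with the following property. A smooth field $w=(w^1,\dots,w^s)$ on a cube is $\B$-free if and only if each $w^i$ depends only on $x_{I_i}$ and $\B_iw^i=0$. Constant-rank operators are split, and so is Tartar's system (with $I_i=\{i\}$ and $\B_i=0$).

\begin{lemma}\label{lem:split}
If $\B$ is split, a Lipschitz function is sequentially $\B$-quasiconvex if and only if it is $\B$-quasiconvex.
\end{lemma}

\begin{proof}
One implication follows by testing with $w(j\,\cdot)$ for periodic $w$. Conversely, let $h$ be $\B$-quasiconvex and let $w_j$ be as in Definition~\ref{def:seq}. We may assume $h(z+w_j)\ws\Theta$ and $|w_j|\ws\Xi$. Take open cubes $R'\Subset R\Subset Q$ with $\Xi(\partial R)=0$. Multiply $w^i_j$ by a cut-off function of $x_{I_i}$ that has compact support in the projection of $R$ and equals $1$ on that of $R'$. Then apply Lemmas~\ref{lem:cut}(i) and~\ref{lem:proj} to $\B_i$. This yields $R$-periodic $\B$-free fields of mean zero whose $L^1(R)$-distance from $w_j$ is at most $s\,\Xi(R\setminus R')+o(1)$. Letting $R'\uparrow R$ we get $\Theta(R)\ge h(z)|R|$. Hence $\Theta\ge h(z)\Leb$.
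\end{proof}

\begin{lemma}\label{lem:cone}
Let $h$ be sequentially $\B$-quasiconvex and $P\in\Lambda_\B$. Then $h$ is convex along $P$, $h(tP)/t\to h^\#(P)$ as $t\to\infty$, and
\[
h(z+sP)\le h(z)+s\,h^\#(P)\qquad\text{for all }z\in\R^N,\ s\ge0 .
\]
\end{lemma}

\begin{proof}
Test with $P\chi(jx\cdot\xi)$, where $\mathbb B(\xi)P=0$, $\xi\ne0$, and $\chi$ is smooth and $1$-periodic with mean zero. This gives the convexity. The difference quotients $(h(z+sP)-h(z))/s$ then increase to a limit, which does not depend on $z$ because $h$ is Lipschitz.
\end{proof}

\begin{lemma}\label{lem:gard}
Let $\B$ have constant rank, $q>1$, and let $h$ be Lipschitz and $\B$-quasiconvex. For all $z\in\R^N$ and all $w\in\M(\T;\R^N)$ with $\B w\in W^{-k,q}(\T)$,
\[
h(z)\le h(z+w)(\T)+C\Lip(h)\big(|w(\T)|+\|\B w\|_{W^{-k,q}(\T)}\big),
\]
where $C$ depends only on $\B$ and $q$.
\end{lemma}

\begin{proof}
For smooth $w$, test quasiconvexity with $\mathcal Pw$. In general, mollify and use \eqref{eq:usc}.
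\end{proof}

\section{Jensen's inequalities}\label{sec:jensen}

\subsection{Jensen's inequality at regular points}\label{sec:reg}
For constant-rank operators, Lemma~\ref{lem:gard} is all that is needed at regular points. The following proposition replaces it in general.

\begin{proposition}\label{prop:reg}
Let $\Lambda_\B$ span $\R^N$, let $h$ be sequentially $\B$-quasiconvex, and assume that $h^\infty$ exists. Let $u_j$ and $g_j$ be measures on $\T$ with
\[
\B u_j=\Div^kg_j,\qquad\sup_j|u_j|(\T)<\infty,\qquad u_j(\T)\to z_0,\qquad|g_j|(\T)\to0 .
\]
Then $h(z_0)\le\liminf_jh(u_j)(\T)$.
\end{proposition}

By \eqref{eq:usc} we may assume that $u_j$ and $g_j$ are smooth, and we may assume that $\int h(u_j)$ converges. Mollifications of $h$ converge uniformly to $h$, have the same recession function, and are sequentially $\B$-quasiconvex by Fatou's lemma. So we also assume that $h$ is smooth with $Dh$, $D^2h$, $D^3h$ bounded. Set
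\[
F(z;a):=h(z+a)-h(z)-Dh(z)\cdot a,\qquad V(a):=\min\{|a|,|a|^2\}.
\]
Then $V(a+a')\le4V(a)+4V(a')$, and Taylor's formula gives
\begin{equation}\label{eq:F}
\begin{gathered}
|F(z;a)|\le CV(a),\qquad|F(z;a)-F(z';a)|\le C|z-z'|V(a),\\
|F(z;a)-F(z;a')|\le C|a-a'|\big(V(a)^{1/2}+V(a')^{1/2}\big).
\end{gathered}
\end{equation}
Let $\|\cdot\|_*$ be the norm of the Hilbert space $H^{-d-1}(2Q)$. By Sobolev embedding, $\|w\|_*$ and $\|\Div w\|_*$ are bounded by $C\|w\|_{L^1(2Q)}$. We first show that the errors in Definition~\ref{def:seq} can be taken quadratic for small fields.

\begin{lemma}[local inequality]\label{lem:local}
For all $M,\eps>0$ there is $C_*>0$, and for each $\kappa>0$ there is a further constant $C_\kappa$, such that
\[
J(z,w):=\int_Q\zeta F(z;w)+\eps\int_{2Q}V(w)+C_*\|w\|_*^2\ \ge\ -\kappa\|w\|_{H^1(2Q)}^2-C_\kappa\|\B w\|_{H^{-k}(2Q)}^2
\]
for all $|z|\le M$ and all $w\in H^1(2Q;\R^N)$ with $\|w\|_{L^1(2Q)}\le M$.
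\end{lemma}

\begin{proof}
\step{Step 1. Exact solutions.} We claim that, for $C_*$ large, $J(z,w)\ge0$ whenever $|z|\le M$, $w\in L^2(2Q)$, $\B w=0$ and $\|w\|_{L^1}\le M+1$. Otherwise there are such $z_i,w_i$ with
\[
\int_Q\zeta F(z_i;w_i)<-\eps e_i-i\|w_i\|_*^2,\qquad e_i:=\int_{2Q}V(w_i)\in(0,M+1].
\]
By \eqref{eq:F}, $\|w_i\|_*^2\le Ce_i/i$, so $w_i\ws0$. We may assume that $(z_i)$ converges. By mollification, Definition~\ref{def:seq} applies also to integrable solutions defined near $\overline Q$. It follows that $e_i\to0$.

Fix small $\delta,\sigma\in(0,1/2)$ and let $y_1,y_2,\dots$ be independent random vectors with density $\zeta_\delta$. On $\frac32Q$ define the $\B$-free random fields
\[
Y_l:=w_i(\cdot-y_l)-\zeta_\delta*w_i,\qquad Z_l:=Y_1+\dots+Y_l,\qquad W_i:=Z_{n_i},\qquad n_i:=\lfloor\sigma/e_i\rfloor,
\]
with $Z_0:=0$. The $Y_l$ are independent and $\E Y_l=0$. Split $w_i=w'+w''$ with $w':=w_i1_{\{|w_i|\le1\}}$, so that $\|w'\|_{L^2}^2+\|w''\|_{L^1}=e_i$. We estimate the contribution of $w'$ by adding variances and that of $w''$ by the triangle inequality. For $x\in Q$ and $l\le n_i$ this gives the first two of the bounds
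\begin{equation}\label{eq:moments}
\E|Z_l(x)|\le C_\delta\sqrt\sigma,\qquad\E\|W_i\|_{L^1(Q)}^2\le C,\qquad\E\|W_i\|_{H^{-d-1}(Q)}^2\le n_i\|w_i\|_*^2\to0 .
\end{equation}
The third follows by adding variances in $H^{-d-1}(Q)$.

On $Q$ we have $|\zeta_\delta*w_i|\le C_\delta\|w_i\|_*=o(\sqrt{e_i})$ and $\zeta_\delta*V(w_i)\le C_\delta e_i$. Hence $\E V(Y_l)\le C_\delta e_i$ and, by \eqref{eq:F}, $\E F(z_i;Y_l)=\zeta_\delta*F(z_i;w_i)+o(e_i)$ uniformly on $Q$. By independence, \eqref{eq:F} and \eqref{eq:moments},
\[
\E h(z_i+W_i)-h(z_i)=\sum_{l=1}^{n_i}\E F(z_i+Z_{l-1};Y_l)\le n_i\,\zeta_\delta*F(z_i;w_i)+C_\delta\sigma^{3/2}+o(1)
\]
uniformly on $Q$. Let $X_i:=\int_Q\zeta\,(h(z_i)-h(z_i+W_i))$. Since $\|\zeta_\delta*\zeta-\zeta\|_\infty\le C\delta$ and $n_ie_i\to\sigma$,
\[
\liminf_i\E X_i\ge(\eps-C\delta)\sigma-C_\delta\sigma^{3/2}=:2c .
\]
Choosing first $\delta$ and then $\sigma$ small makes $c>0$. As $\E X_i^2\le C$, the probability that $X_i\ge c$ is bounded away from zero for large $i$. By \eqref{eq:moments} and Chebyshev's inequality we can select realizations $W_i$ with $X_i\ge c$ that are bounded in $L^1(Q)$ and tend to zero in $H^{-d-1}(Q)$. They contradict Definition~\ref{def:seq}.

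\step{Step 2. Approximate solutions.} Fix $C_*$ from Step 1, and suppose that $z_i,w_i$ violate the assertion with $C_\kappa=i$. Put $s_i:=\|w_i\|_{H^1}>0$. Since $J(z_i,w_i)\ge-C\min\{M,s_i^2\}$, the $s_i$ are bounded and $\|\B w_i\|_{H^{-k}}=o(s_i)$. By Rellich's theorem we may assume $w_i/s_i\to\bar w$ in $L^2(2Q)$, and then $\B\bar w=0$. Step~1 gives $J(z_i,s_i\bar w)\ge0$ for large $i$. Moreover,
\[
|J(z,w)-J(z,w')|\le C\|w-w'\|_{L^2}\big(\|w\|_{L^2}+\|w'\|_{L^2}\big).
\]
Thus $J(z_i,w_i)\ge-o(s_i^2)$, which contradicts $J(z_i,w_i)<-\kappa s_i^2$.
\end{proof}

We now isolate the concentrations. Put
\[
\delta_j:=\|g_j\|_{L^1}+1/j,\qquad\varrho_j:=1+|u_j|+|g_j|/\delta_j,\qquad m:=\sup_j\|\varrho_j\|_{L^1}<\infty .
\]
We often omit the index $j$. Translate the dyadic grid of $\T$ by a uniformly distributed random vector. From now on $\E$ is the expectation in this vector. For a dyadic cube $R$, let $2^{-n(R)}$ be its side, $v_R$ the mean of a function $v$ on $R$, and $\varrho(R):=\int_R\varrho$.

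For an integer $M>m$ let $\mathcal S_M$ be the family of maximal dyadic cubes with $\varrho_R>M$, the \emph{stopping cubes}. They satisfy $n(R)\ge1$, $\varrho_R\le2^dM$ and $\sum|R|\le m/M$, and $\varrho\le M$ a.e.\ outside their union. Let $v^M$ be the function obtained from $v$ by replacing it with $v_R$ on each $R\in\mathcal S_M$. For $R\in\mathcal S_M$ set
\[
\theta_R:=u_R/\varrho_R,\qquad\psi_R:=(u-\theta_R\varrho)1_R,
\]
so that $|\theta_R|\le1$ and $|\psi_R|\le2\varrho$. If $M'>M$, each cube of $\mathcal S_{M'}$ lies in a cube of $\mathcal S_M$, and
\begin{equation}\label{eq:nested}
\sum_{R'\in\mathcal S_{M'},\,R'\subset R}|R'|\le2^d\frac M{M'}|R|\qquad\text{for }R\in\mathcal S_M .
\end{equation}
For an integer $a\ge1$ let $R^a$ be the cube obtained by removing from $R$ a boundary layer of width $2^{-n(R)-2da}$. We show in the appendix that
\begin{equation}\label{eq:bdry}
\E\sum_{R\in\mathcal S_M}\tau_R\le C(d)\,m\,2^{-a},\qquad\text{where }\ \tau_R:=\int_{R\setminus R^a}(\varrho+\varrho_R).
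\end{equation}

\begin{lemma}[stopping cubes]\label{lem:stop}
After passing to a subsequence in $j$, there are numbers $\eta_M\to0$ such that, for all integers $M'>M>m$,
\begin{align}
\limsup_{j\to\infty}\ \E\sum_{R\in\mathcal S_M}\|\psi_R^{M'}\|_{L^1}&\le\eta_M,\label{eq:frozen}\\
\limsup_{j\to\infty}\ \E\sum_{R\in\mathcal S_M}\varrho(R)\dist(\theta_R,\Lambda_\B)&\le\eta_M.\label{eq:incone}
\end{align}
\end{lemma}

\begin{proof}
\step{Step 1. Proof of \eqref{eq:frozen}.} The functions $\theta^M:=u^M/\varrho^M$ are conditional expectations of $u/\varrho$ for the measure $\varrho\Leb$, with respect to $\sigma$-algebras that increase with $M$. Hence the numbers $e_j(M):=\E\int|\theta^M|^2\varrho\le m$ satisfy
\[
e_j(M')-e_j(M)=\E\int|\theta^{M'}-\theta^M|^2\varrho .
\]
Pass to a subsequence with $e_j(M)\to e(M)$ for all $M$. Since $\psi_R^{M'}=(\theta^{M'}-\theta^M)\varrho^{M'}1_R$, the Cauchy--Schwarz inequality bounds the left side of \eqref{eq:frozen} by $m^{1/2}(\sup e-e(M))^{1/2}$. This tends to zero as $M\to\infty$.

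\step{Step 2. Selection of cubes.} We may also assume that the laws of the $\varrho_j$ converge narrowly to a probability measure on $[1,\infty)$, which has finite first moment. Thus $M\limsup_j|\{\varrho_j\ge\eta M\}|\to0$ as $M\to\infty$, for each $\eta>0$. Since
\[
\sum_{R\in\mathcal S_M}\int_R\min\{\varrho,\varrho_R\}\le\eta m+2^dM\,|\{\varrho\ge\eta M\}|,
\]
the left side tends to zero, uniformly in the grid, as $j\to\infty$ and then $M\to\infty$.

Suppose that the left side of \eqref{eq:incone} exceeds $3c>0$ along a sequence $M_i\to\infty$. Put $M_i':=iM_i$. There are $j_i\to\infty$ and $0<s_i\to0$ such that, for $j=j_i$ and with sums over $\mathcal S_{M_i}$,
\[
\E\sum_R\varrho(R)\dist(\theta_R,\Lambda_\B)\ge3c,\qquad\E\sum_RE_R\le s_i^2,\qquad E_R:=\|\psi_R^{M_i'}\|_{L^1}+\int_R\min\{\varrho,\varrho_R\}.
\]
By \eqref{eq:bdry}, fix $a$ with $2\E\sum\tau_R\le c$ for all $i$. Comparing expectations, we find for large $i$ a grid and a cube $R\in\mathcal S_{M_i}$ with
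\[
\varrho(R)\ \ge\ \varrho(R)\dist(\theta_R,\Lambda_\B)\ \ge\ \frac cm\varrho(R)+2\tau_R+\frac{E_R}{s_i}.
\]
Rescale $R$ to $Q$ and divide all functions by $\varrho_R$. Denote the resulting data by $\tilde\varrho_i,\tilde\psi_i,\tilde g_i$ and $\theta_i$. Along a subsequence, $\theta_i\to\theta\notin\Lambda_\B$ and $\tilde\varrho_i\ws\lambda$ in $\M(Q)$. Here $\lambda\ne0$, since $\int_Q\tilde\varrho_i=1$ and $\int_{Q^a}\tilde\varrho_i\ge1/2$. Also $\tilde\varrho_i\to0$ in measure, since $\int_Q\min\{\tilde\varrho_i,1\}\le s_i$. The equation becomes
\[
\B(\theta\tilde\varrho_i)=\Div^k\Psi_i\quad\text{in }Q,\qquad\Psi_{i,\alpha}:=1_Q\big(\tilde g_{i,\alpha}-B_\alpha\tilde\psi_i-B_\alpha(\theta_i-\theta)\tilde\varrho_i\big).
\]
We have $\|\tilde g_i\|_{L^1(Q)}\le\delta_{j_i}$. By the bound on $E_R$ and \eqref{eq:nested}, we can therefore write $\Psi_i=\Psi_i'+\sum_{R'}b_{R'}$, where $\|\Psi_i'\|_{L^1}\to0$. The $b_{R'}$ have mean zero, satisfy $\sum\|b_{R'}\|_{L^1}\le C$, and are supported in cubes $R'$ of total volume at most $2^d/i$.

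\step{Step 3. Ellipticity.} As $\mathbb B(\xi)\theta\ne0$ for $\xi\ne0$, the formula
\[
\widehat{T\Psi}(\xi):=\frac{\mathbb B(\xi)\theta\cdot\sum_{|\alpha|=k}\xi^\alpha\widehat\Psi_\alpha(\xi)}{|\mathbb B(\xi)\theta|^2}
\]
defines a smooth $0$-homogeneous multiplier on $\R^d$. It is of weak type $(1,1)$. Moreover, $\|Tb\|_{L^1(\R^d\setminus tR')}\le Ct^{-1}\|b\|_{L^1}$ for large $t$ if $b$ has mean zero and support in a cube $R'$, where $tR'$ is the concentric dilate \cite[Chapters~II--III]{St}. Letting $i\to\infty$ and then $t\to\infty$ shows that $T\Psi_i\to0$ in measure. Also $T\Psi_i\to0$ in distributions, because $T^*$ maps test functions to bounded Lipschitz functions and the diameters of the $R'$ tend to zero.

The function $H_i:=\tilde\varrho_i-T\Psi_i$ solves in $Q$ the homogeneous scalar elliptic equation with symbol $|\mathbb B(\xi)\theta|^2$, and $H_i\to\lambda$ in distributions. Such solutions then converge locally uniformly \cite[Theorem~4.4.2]{Ho}. But $H_i\to0$ in measure, so $\lambda=0$, a contradiction.
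\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Constants may depend on $h$, $m$, $\B$, $\zeta$ and on their subscripts, but not on $j$ or on the grid. Unlabelled integrals and norms are taken over $\T$.

\step{Step 1. Removing the concentrations.} The numbers $\omega_M:=\sup_z|h(z)-h^\infty(z)|/(M+|z|)$ tend to zero. By Lemma~\ref{lem:cone}, Theorem~\ref{thm:KK} applies to $h^\infty$. For $R\in\mathcal S_M$ let $\ell$ support $h^\infty$ at a point of $\Lambda_\B$ nearest to $\theta_R$. Then $\Lip(\ell)\le\Lip(h)$ and
\[
\int_Rh^\infty(u)\ge\varrho(R)\ell(\theta_R)\ge|R|h^\infty(u_R)-2\Lip(h)\varrho(R)\dist(\theta_R,\Lambda_\B).
\]
Summing over $R$ and using \eqref{eq:incone}, we get
\[
\lim_j\int h(u_j)\ge\liminf_j\E\int h(u_j^M)-C(\omega_M+\eta_M).
\]
It therefore suffices to prove, for fixed $M$, that
\begin{equation}\label{eq:goal}
\liminf_{j\to\infty}\E\int h(u_j^M)\ge h(z_0)-C(\omega_M+\eta_M).
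\end{equation}

\step{Step 2. Blocks of scales.} Fix $j$, the grid and an integer $L\ge1$. Below, $R$ ranges over $\mathcal S_M$ and $n$ over $\mathbb Z$. Let $S_n$ be convolution with $\zeta_{2^{-n}}$, acting on periodic functions, and set
\[
\begin{gathered}
D_n:=S_{n+L}-S_n,\qquad G:=u^M,\qquad b_R:=(u-u_R)1_R,\\
U_n:=\sum_{n(R)>n}b_R,\qquad v_n:=D_n(G+U_n).
\end{gathered}
\]
We have $|G|\le2^dM$. The symbol of $D_n$ is bounded by $C\min\{1,|2^{-n}\xi|^2,|2^{-n-L}\xi|^{-1}\}$. Plancherel's theorem thus gives, for $1\le i\le d+1$,
\begin{equation}\label{eq:G}
\sum_n\|D_nG\|_{L^2}^2\le C_ML,\qquad\sum_n4^n\|\nabla\Delta^{-1}D_nG\|_{L^2}^2+\sum_n4^{-ni}\|\nabla^iS_nG\|_{L^2}^2\le C_M .
\end{equation}
Transporting $b_R$ to the centre of $R$ shows that it is the divergence of a measure of mass at most $C2^{-n(R)}\varrho(R)$. Hence
\begin{equation}\label{eq:b}
\|S_nb_R\|_{L^1}\le C\min\{1,2^{n-n(R)}\}\varrho(R),
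\end{equation}
and $U_n=\Div\Phi_n$ for measures $\Phi_n$, with
\begin{equation}\label{eq:U}
\sum_n2^n|\Phi_n|(\T)\le C,\qquad\sum_n\|D_nU_n\|_{L^1}\le CL .
\end{equation}
Moreover, the mean of $|U_n|$ over any cube of side $2^{-n}$ is at most $C_M$, because $\|b_R\|_{L^1}\le2^{d+1}M|R|$ and only smaller cubes $R$ occur in $U_n$.

For a periodic function $v$ write $v^{n,x}(y):=v(x+2^{-n}y)$, $y\in2Q$, and abbreviate $w_{n,x}:=v_n^{n,x}$. We claim that
\begin{equation}\label{eq:w}
\begin{aligned}
&\|w_{n,x}\|_{L^1(2Q)}\le C_M,&&\sum_n\int\!\!\int_{2Q}V(w_{n,x})\dd y\dd x\le C_ML,\\
&\sum_n\int\|w_{n,x}\|_*^2\dd x\le C_M,\qquad&&\sum_n\int\|w_{n,x}\|_{H^1(2Q)}^2\dd x\le C_{M,L}.
\end{aligned}
\end{equation}
The first bound follows from the bounds on $G$ and on the means of $|U_n|$. The second follows from $V(v_n)\le4|D_nG|^2+4|D_nU_n|$. In the last two, the contribution of $G$ is controlled by \eqref{eq:G}. As for $U_n$, we have
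\[
\|(D_nU_n)^{n,x}\|_*\le C_M,\qquad\int\|(D_nU_n)^{n,x}\|_*\dd x\le C2^n|\Phi_n|(\T).
\]
Likewise, $|D_nU_n|+2^{-n}|\nabla D_nU_n|$ is bounded by $C_{M,L}$ and has integral at most $C_L2^n|\Phi_n|(\T)$. So \eqref{eq:U} completes the proof of \eqref{eq:w}.

Now $S_nG$ tends in $L^2$ to $G$ as $n\to\infty$ and to $\int u$ as $n\to-\infty$. Hence
\begin{equation}\label{eq:tele}
\begin{aligned}
L\Big(\int h(G)-h\big(\textstyle\int u\big)\Big)&=\sum_n\int\big(h(S_{n+L}G)-h(S_nG)\big)\\
&=\sum_n\int Dh(S_nG)\cdot v_n+\sum_n\int F(S_nG;v_n)-\sum_nK_n,
\end{aligned}
\end{equation}
where
\[
K_n:=\int\big(h(S_{n+L}G+D_nU_n)-h(S_{n+L}G)\big).
\]
Integration by parts, $\|\nabla S_nG\|_\infty\le C_M2^n$, \eqref{eq:G} and \eqref{eq:U} yield
\begin{equation}\label{eq:linear}
\sum_n\Big|\int Dh(S_nG)\cdot v_n\Big|\le C\sum_n\|\nabla S_nG\|_{L^2}\|\nabla\Delta^{-1}D_nG\|_{L^2}+C_M\sum_n2^n|\Phi_n|(\T)\le C_M .
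\end{equation}
The other two series converge absolutely by \eqref{eq:w} and \eqref{eq:U}.

\step{Step 3. Lower bound for the blocks.} Define $\gamma_n$ from $g$ exactly as $v_n$ was defined from $u$. The proof of \eqref{eq:w} used only $|u|\le\varrho$, and $|g|\le\delta_j\varrho$. Therefore
\[
\sum_n\int\|\gamma_n^{n,x}\|_{L^2(2Q)}^2\dd x\le C_{M,L}\,\delta_j^2 .
\]
Call $(n,x)$ \emph{good} if $x+3\cdot2^{-n}Q$ meets the boundary of no stopping cube with $n(R)\le n$. In that case there are two possibilities. If this set lies inside such a cube, then $G+U_n$ is constant on it, and $w_{n,x}$ and $\gamma_n^{n,x}$ vanish. Otherwise it is disjoint from all such cubes, and then $w_{n,x}=(D_nu)^{n,x}$ and $\gamma_n^{n,x}=(D_ng)^{n,x}$. Either way,
\[
\B w_{n,x}=\Div^k\gamma_n^{n,x}\quad\text{in }2Q .
\]
The remaining pairs satisfy
\[
\sum_n|\{x:(n,x)\text{ is not good}\}|\le C\sum_R\sum_{n\ge n(R)}2^{n(R)-n}|R|\le C .
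\]
By \eqref{eq:F} and \eqref{eq:w}, $\int_Q\zeta F(z;w_{n,x})\ge-C_M$ for every pair and every $z$.

Let $o_n(x):=\sup_{y\in Q}|S_nG(x+2^{-n}y)-S_nG(x)|$. Sobolev embedding and \eqref{eq:G} give $\sum_n\int o_n^2\le C_M$. By translation invariance and \eqref{eq:F},
\[
\int F(S_nG;v_n)\ge\int\!\!\int_Q\zeta\,F(S_nG(x);w_{n,x})\dd y\dd x-C\int o_n(x)\int_QV(w_{n,x})\dd y\dd x .
\]
By Cauchy--Schwarz and the first two bounds in \eqref{eq:w}, the last terms sum to at most $C_M\sqrt L$. For good pairs we apply Lemma~\ref{lem:local}, with $C_M$ in place of $M$ and with a given $\eps>0$. We take $\kappa$ to be the reciprocal of the constant $C_{M,L}$ in \eqref{eq:w}. Since $C_*$ does not depend on $\kappa$, we obtain
\begin{equation}\label{eq:blocks}
\sum_n\int F(S_nG;v_n)\ge-\eps C_ML-C_{M,\eps}\sqrt L-C_{M,\eps,L}\,\delta_j^2 .
\end{equation}

\step{Step 4. Upper bound for $K_n$.} Fix $a\ge1$ and $M'>M$, put $p:=2da$, and assume $L>p$. Let $\mathcal R_n$ be the family of stopping cubes with $n<n(R)\le n+L-p$. Each $R$ belongs to at most $L$ of these families. By \eqref{eq:b},
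\[
D_nU_n=\sum_{R\in\mathcal R_n}S_{n+L}b_R+r_n,\qquad\sum_n\|r_n\|_{L^1}\le C_a .
\]
For $R\in\mathcal R_n$ put $\beta_R:=S_{n+L}\big((\varrho-\varrho_R)1_{R^a}\big)$. As $b_R=\psi_R+\theta_R(\varrho-\varrho_R)1_R$,
\[
\|S_{n+L}b_R-\theta_R\beta_R\|_{L^1}\le\tau_R+\|S_{n+L}\psi_R\|_{L^1}\le\tau_R+\|\psi_R^{M'}\|_{L^1}+C2^L(M/M')^{1/d}\varrho(R).
\]
For the last inequality, note that $\psi_R-\psi_R^{M'}$ is a sum of mean-zero functions on cubes of $\mathcal S_{M'}$. These cubes have side at most $2^{-n}(M/M')^{1/d}$ by \eqref{eq:nested}, and we argue as for \eqref{eq:b}.

The layer $R\setminus R^a$ has width at least $2^{-n-L}$. Hence $\beta_R$ is supported in $R$, and on its support $S_{n+L}G=u_R=\theta_R\varrho_R$. Furthermore $\varrho_R+\beta_R\ge0$ and $|\int\beta_R|\le\tau_R$. By the positive homogeneity of $h^\infty$,
\[
\int_R\big(h(\theta_R(\varrho_R+\beta_R))-h(\theta_R\varrho_R)\big)\le h^\infty(\theta_R)\int\beta_R+C\omega_M\varrho(R)\le C\tau_R+C\omega_M\varrho(R).
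\]
Since $h$ is Lipschitz and the cubes are disjoint, we conclude that
\begin{equation}\label{eq:K}
\sum_nK_n\le C_a+CL\Big(\omega_M+2^L(M/M')^{1/d}+\sum_R\big(\tau_R+\|\psi_R^{M'}\|_{L^1}\big)\Big).
\end{equation}

\step{Step 5. Conclusion.} Insert \eqref{eq:linear}--\eqref{eq:K} into \eqref{eq:tele}, divide by $L$ and take expectations. Let $j\to\infty$ and then $M'\to\infty$. By \eqref{eq:bdry} and \eqref{eq:frozen},
\[
\liminf_j\E\int h(u_j^M)\ge h(z_0)-\eps C_M-\frac{C_{M,\eps,a}}{\sqrt L}-C(2^{-a}+\omega_M+\eta_M).
\]
Letting $L\to\infty$, and then $\eps\to0$ and $a\to\infty$, proves \eqref{eq:goal}.
\end{proof}

\subsection{Jensen's inequality at singular points}
Case (i) below is what makes $f^\infty$ unnecessary in Theorem~\ref{thm:A}. Case (ii) is the convexity argument of \cite{ADR}.

\begin{proposition}\label{prop:sing}
Let $h$ be sequentially $\B$-quasiconvex, let $t_i\to\infty$, and put $h_i:=h(t_i\,\cdot)/t_i$. Let $\gamma_i\ws P\lambda$ in $\M(\T;\R^N)$, where $P\in\Lambda_\B$ and $\lambda\ge0$. Assume that either
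\begin{itemize}
\item[(i)] $\B$ has constant rank and $\B\gamma_i\to\B(P\lambda)$ in $W^{-k,q}(\T)$ for some $q>1$, or
\item[(ii)] $\Lambda_\B$ spans $\R^N$ and $h^\infty$ exists.
\end{itemize}
Then $h^\#(P)\lambda(\T)\le\liminf_ih_i(\gamma_i)(\T)$.
\end{proposition}

\begin{proof}
(i) Fix $\eps>0$, let $\lambda_\eps:=\lambda*\zeta_\eps$, and choose a constant $c>\sup\lambda_\eps$. Put $w_i:=\gamma_i-P\lambda_\eps$. Then $cP+w_i=\gamma_i+(c-\lambda_\eps)P$ has the same singular part as $\gamma_i$. By Lemma~\ref{lem:cone}, $h_i(z+sP)\le h_i(z)+s\,h^\#(P)$ for $s\ge0$, so
\[
h_i(cP+w_i)(\T)\le h_i(\gamma_i)(\T)+\big(c-\lambda(\T)\big)h^\#(P).
\]
Each $h_i$ is $\B$-quasiconvex with $\Lip(h_i)=\Lip(h)$. Lemma~\ref{lem:gard} therefore gives
\[
h_i(cP)\le h_i(cP+w_i)(\T)+C\big(|w_i(\T)|+\|\B w_i\|_{W^{-k,q}}\big),
\]
with $C$ independent of $i$, $\eps$ and $c$. Now $h_i(cP)\to c\,h^\#(P)$ and $w_i(\T)\to0$. Combining the two inequalities and cancelling $c\,h^\#(P)$, we find
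\[
h^\#(P)\lambda(\T)\le\liminf_ih_i(\gamma_i)(\T)+C\|\B(P\lambda)-\B(P\lambda)*\zeta_\eps\|_{W^{-k,q}} .
\]
The last term tends to zero with $\eps$, because $\B(P\lambda)\in W^{-k,q}(\T)$.

(ii) Let $\ell$ support $h^\infty$ at $P$, by Theorem~\ref{thm:KK}. For every $\eta>0$ we have $h_i\ge\ell-\eta|\cdot|-C_\eta/t_i$. Integrate, and let $i\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:lsc}

We prove both theorems at once by the blow-up method of \cite{FM93}. In both cases $f(x,\cdot)$ is sequentially $\A^k_x$-quasiconvex (for Theorem~\ref{thm:A} by Lemma~\ref{lem:split}), and the limit of $\A\mu_j$ is $\A\mu$. We pass to a subsequence along which the lower limit in \eqref{eq:lsc} is a limit, $f(\cdot,\mu_j)\ws\Theta$ and $|\mu_j|\ws\Xi$. Since $f\ge0$, we have $\Theta\ge0$ and $\Theta(\Omega)\le\lim_j\F^\#[\mu_j]$. It is therefore enough to prove
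\begin{equation}\label{eq:dens}
\frac{\mathrm d\Theta}{\mathrm d\Leb}\ge f(\cdot,\mu^a)\quad\Leb\text{-a.e.},\qquad
\frac{\mathrm d\Theta}{\mathrm d|\mu^s|}\ge f^\#\Big(\cdot,\frac{\mathrm d\mu^s}{\mathrm d|\mu^s|}\Big)\quad|\mu^s|\text{-a.e.}
\end{equation}

\step{Step 1. Blow-up.} Let $\sigma$ be $\Leb$ (the regular case) or $|\mu^s|$ (the singular case). For $x_0\in\Omega$ put $h:=f(x_0,\cdot)$, $\B:=\A^k_{x_0}$, $Q_r:=x_0+rQ$, and
\[
t_r:=\frac{\sigma(Q_r)}{r^d},\qquad T_r\nu(E):=\frac{\nu(x_0+rE)}{\sigma(Q_r)} .
\]
By Besicovitch's theorem, for $\sigma$-a.e.\ $x_0$ the densities $P,\theta,b$ of $\mu,\Theta,\Xi$ with respect to $\sigma$ at $x_0$ satisfy
\[
\big(|T_r\mu-P\,T_r\sigma|+|T_r\Theta-\theta\,T_r\sigma|+|T_r\Xi-b\,T_r\sigma|\big)(Q)\to0\qquad\text{as }r\to0 .
\]
In the regular case $t_r=1$. In the singular case we may assume $t_r\to\infty$ and, by Lemma~\ref{lem:DR}, $P\in\Lambda_\B$.

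Fix $s\in(0,1)$ and $\varphi\in C_c^\infty(Q;[0,1])$ with $\varphi=1$ on $sQ$, and let $K:=\supp\varphi$. In both cases there are radii $r_i\to0$ with $t_{sr_i}\ge t_{r_i}$, that is, $T_{r_i}\sigma(sQ)\ge s^d$. We may assume $T_{r_i}\sigma\ws\lambda$ in $\M(Q)$, and then $\int\varphi\dd\lambda\ge s^d$.

Put $h_i:=h(t_{r_i}\cdot)/t_{r_i}$, so that $h_i(T_{r_i}\nu)=T_{r_i}(h(\nu))$. By \eqref{eq:mod}, on $Q_r$ we have $h(\mu_j)\le f(\cdot,\mu_j)+o(1)(\Leb+|\mu_j|)$ as $r\to0$, uniformly in $j$. The measure of a compact set is upper semicontinuous under weak* convergence of positive measures. So, if $j(i)\to\infty$ fast enough, $\nu_i:=T_{r_i}\mu_{j(i)}$ satisfies $\nu_i\ws P\lambda$ locally in $Q$ and
\begin{equation}\label{eq:blow}
\limsup_ih_i(\nu_i)(K)\le\theta,\qquad\limsup_i|\nu_i|(K\setminus sQ)\le b(1-s^d).
\end{equation}

\step{Step 2. The constraint.} In the setting of Theorem~\ref{thm:A}, the lower-order terms of $\A\mu_j$ converge in $W^{-k,q}(\Omega)$ by compact embedding. Thus $\B\mu_j\to\B\mu=\Div^kg$ in $W^{-k,q}(\Omega)$ for some $g\in L^q(\Omega)$. For any constant $g_0$,
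\[
\B T_r\mu=\Div^k\frac{g(x_0+r\,\cdot)-g_0}{t_r},\qquad
\Big\|\frac{g(x_0+r\,\cdot)-g_0}{t_r}\Big\|_{L^q(Q)}^q=\frac{t_r^{1-q}}{\sigma(Q_r)}\int_{Q_r}|g-g_0|^q\dd x .
\]
Take $g_0=g(x_0)$ in the regular case and $g_0=0$ in the singular case. Then the last expression tends to zero for $\sigma$-a.e.\ $x_0$. Increasing $j(i)$, we obtain $\B\nu_i\to0$ in $W^{-k,q}(Q)$, so Lemma~\ref{lem:cut}(i) applies.

In the setting of Theorem~\ref{thm:B} we need the constraint only in the regular case. Write $\A(\mu_j-\mu)=\sum\partial^\alpha g_{j,\alpha}$ with $g_{j,\alpha}\to0$ in $L^1$. After rescaling,
\[
\sum_{|\alpha|\le k}r_i^{k-|\alpha|}\partial^\alpha\Big(A_\alpha(x_0+r_i\,\cdot)(\nu_i-T_{r_i}\mu)-g_{j(i),\alpha}(x_0+r_i\,\cdot)\Big)=0\quad\text{in }Q .
\]
The $A_\alpha$ are continuous and $|T_{r_i}\mu-P\Leb|(Q)\to0$. Hence, for $j(i)$ large, the measures $\nu_i-P$ satisfy the hypothesis of Lemma~\ref{lem:cut}(ii).

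\step{Step 3. Regular points.} Here $h_i=h$, $\lambda=\Leb$ and $P=\mu^a(x_0)$. We use Lemma~\ref{lem:cut}, together with Lemma~\ref{lem:gard} for Theorem~\ref{thm:A} and Proposition~\ref{prop:reg} for Theorem~\ref{thm:B}, to get
\[
h(P)\le\liminf_ih\big(P+\varphi(\nu_i-P)\big)(Q).
\]
Outside $K$ the measure on the right is $h(P)\Leb$. By \eqref{eq:lip}, \eqref{eq:blow} and $h\ge0$,
\[
s^dh(P)\le|K|h(P)\le\theta+\Lip(h)(b+|P|)(1-s^d).
\]
Letting $s\to1$ gives the first inequality in \eqref{eq:dens}.

\step{Step 4. Singular points.} Apply Proposition~\ref{prop:sing} to $\varphi\nu_i\ws P\varphi\lambda$. Its case (i) holds for Theorem~\ref{thm:A}, by Step~2, and its case (ii) holds for Theorem~\ref{thm:B}. Using \eqref{eq:lip}, \eqref{eq:blow} and $h_i(0)\to0$,
\[
s^dh^\#(P)\le h^\#(P)\int\varphi\dd\lambda\le\liminf_ih_i(\varphi\nu_i)(Q)\le\theta+\Lip(h)\,b\,(1-s^d).
\]
Letting $s\to1$ gives the second inequality in \eqref{eq:dens}. This proves \eqref{eq:lsc} in both theorems.

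\step{Step 5. Necessity in Theorem~\ref{thm:B}.} Let the coefficients be constant and suppose that the conclusion of the theorem holds. Fix $x_0\in\Omega$, let $h:=f(x_0,\cdot)$, and take $z,w_j$ as in Definition~\ref{def:seq}. We may assume $h(z+w_j)\ws\Theta'$ and $|w_j|\ws\Xi'$ in $\M(Q)$. Let $K\subset U\subset Q$ with $K$ compact and $U$ open, and let $\varphi\in C_c^\infty(U;[0,1])$ equal $1$ near $K$.

For small $r$ the fields $\mu_j:=z+(\varphi w_j)((\cdot-x_0)/r)$ converge weakly* to $z$, and $\A\mu_j$ converges in $W^{-k,1}(\Omega)$ by the proof of Lemma~\ref{lem:cut}. Apply \eqref{eq:lsc}, rescale, and let $r\to0$ using \eqref{eq:mod}. We get $h(z)\le\liminf_j\int_Qh(z+\varphi w_j)$, and therefore
\[
h(z)|K|\le\Theta'(U)+\Lip(h)\,\Xi'(U\setminus K).
\]
Letting $K\uparrow U$ shows that $\Theta'\ge h(z)\Leb$, as required. \qed

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
The wave cone of Tartar's system is the union of the coordinate axes, so it spans $\R^d$. The periodic solutions have the form $(w^1(x_1),\dots,w^d(x_d))$. Jensen's inequality, applied in one variable at a time, shows that separately convex functions are quasiconvex for this operator. Now use Lemma~\ref{lem:split} and Theorem~\ref{thm:B}.
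\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:relax}

Write $\bar f:=Q_\A f$ and let $\G_*[\mu]$ be the right side of \eqref{eq:relax}.

\step{Step 1. The lower bound.} The function $\bar f(x,\cdot)$ is $\A$-quasiconvex \cite[Lemma~2.18]{ADR} and inherits the Lipschitz bound of $f$. By coercivity, every test field $w$ that attains $\bar f(x,z)$ up to an error of at most $1$ satisfies
\begin{equation}\label{eq:coer}
\int_Q|z+w|\dd y\le C(1+|z|).
\end{equation}
Hence $|\bar f(x,z)-\bar f(y,z)|\le C\omega(|x-y|)(1+|z|)$, and $\bar f$ is admissible. Since $\bar f\le f$, Theorem~\ref{thm:A} gives $\overline\G\ge\G_*$ for both forms of the constraint. It remains to prove the upper bound for the exact constraint.

\step{Step 2. The upper bound for absolutely continuous fields.} Let $u\in L^1(\Omega;\R^N)\cap\ker\A$ and $\eps\in(0,1)$. Choose finitely many disjoint open cubes $R_i\Subset\Omega$, with centres $x_i$, and vectors $z_i$ such that
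\[
\Big\|u-\sum_iz_i1_{R_i}\Big\|_{L^1(\Omega)}+\Big|\Omega\setminus\bigcup_iR_i\Big|+\max_i\omega(\operatorname{diam}R_i)\le\eps .
\]
Let $w_i$ be test fields attaining $\bar f(x_i,z_i)$ up to $\eps$. Set $v_j(x):=\sum_i\varphi_i(x)w_i(jx)$, where $\varphi_i\in C_c^\infty(R_i;[0,1])$ and $\sum_i\|w_i\|_\infty\|1-\varphi_i\|_{L^1(R_i)}\le\eps$. By periodicity and \eqref{eq:coer},
\[
\limsup_j\int_\Omega f(x,u+v_j)\dd x\le\int_\Omega\bar f(x,u)\dd x+C\eps(1+\|u\|_{L^1}).
\]
On a large torus containing $\Omega$ we have $v_j\ws0$ and, by Lemma~\ref{lem:cut}(i), $\A v_j\to0$ in $W^{-k,q}$. By Lemma~\ref{lem:proj}, $\|v_j-\mathcal Pv_j\|_{L^1}\to0$. Using the competitors $u+\mathcal Pv_j$ and letting $\eps\to0$, we get $\overline\G[u]\le\G_*[u]$.

\step{Step 3. The upper bound.} By \cite[Theorem~1.3]{AR}, every $\A$-free $\mu\in\M(\Omega;\R^N)$ is the area-strict limit of $\A$-free fields $u_i\in L^1(\Omega;\R^N)$. By coercivity, almost optimal sequences for the $u_i$ can be taken in a fixed ball of $\M(\Omega;\R^N)$, on which the weak* topology is metrizable. A diagonal argument, Step~2 and the area-strict upper semicontinuity of $\G_*$ yield
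\[
\overline\G[\mu]\le\liminf_i\overline\G[u_i]\le\limsup_i\G_*[u_i]\le\G_*[\mu].
\]
This completes the proof. \qed

\appendix
\section{Proof of the boundary estimate}

We prove \eqref{eq:bdry}. Put $p:=2da$. Since $|R\setminus R^a|\le2d\,2^{-p}|R|$, the term $\varrho_R$ in $\tau_R$ contributes at most $2d\,2^{-p}m$ in total. It remains to bound $\E\sum_R\varrho(R\setminus R^a)$.

Extend $\varrho$ periodically, and let $C_n(x)$ be the closed cube with centre $x$ and side $2^{1-n}$. Let $n_x$ be the least $n\ge0$ with
\[
\varrho(C_n(x))>2^{(a-n)d}M,
\]
and $n_x:=\infty$ if there is none. This number does not depend on the grid. For $n\le a$, the cube $C_n(x)$ lies in a cube of integer side $2^{a-n}$, whose mass is at most $2^{(a-n)d}m$. Hence $n_x>a$. If $x\in R\setminus R^a$ for some $R\in\mathcal S_M$, one of three cases occurs.

\step{Case 1: $n(R)+p<n_x$.} The dyadic cube of side $2^{-n(R)-p}$ containing $x$ lies in $R\setminus R^a$ and in $C_{n(R)+p}(x)$. So the mean of $\varrho$ on it is at most $2^{ad}M$. For every grid, the total mass of such cubes is at most $2^{ad}M\cdot2d\,2^{-p}\sum_R|R|\le2d\,2^{-a}m$.

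\step{Case 2: $n_x-p\le n(R)\le n_x$.} For one of at most $p+1$ values of $n\ge1$, determined by $x$ alone, $x$ is within $2^{-n-p}$ of the boundary of its dyadic cube of side $2^{-n}$. For fixed $x$ this has probability at most $2d(p+1)2^{-p}\le C2^{-a}$.

\step{Case 3: $n(R)>n_x$.} The dyadic cube of side $2^{a-n_x}$ containing $x$ strictly contains $R$. By maximality of $R$ its mass is at most $2^{(a-n_x)d}M$, so it does not contain $C_{n_x}(x)$. Thus $x$ is within $2^{-n_x}$ of its boundary. For fixed $x$ this has probability at most $2d\,2^{-a}$.

\smallskip
Integrating the probabilities in Cases 2 and 3 against $\varrho(x)\dd x$ and adding the bound from Case~1 proves \eqref{eq:bdry}. \qed

\end{document}
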